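\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{emf}[thm]{}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Cosmetic crossing changes of knots in irreducible $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin's cosmetic crossing conjecture says that a crossing change which preserves
the type of a knot in $S^3$ is nugatory. We show that its extension to closed
irreducible $3$-manifolds is false, knots being considered up to orientation
preserving diffeomorphism. There are counterexamples in $\Sigma_g\times S^1$
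for every $g\ge2$, and there is a hyperbolic counterexample in a flat manifold.

We find all closed oriented irreducible $3$-manifolds in which a crossing with
two noncontractible loops can be cosmetic, and we prove that changing such a
crossing always changes the isotopy class. If Gordon's cosmetic surgery
conjecture is true, then the manifolds we find are exactly those in which the
extension fails.
\end{abstract}

\maketitle

\leftline{\em\Small 2020 Mathematics Subject Classification. Primary: 57K10; Secondary: 57K16, 57K30}
\leftline{\em\Small Keywords: cosmetic crossings, order one invariants, Seifert manifolds}

\section{Introduction}
All manifolds and maps are smooth and all knots are oriented. The letter $M$
denotes a closed connected oriented irreducible $3$-manifold, $\wt M$ its
universal cover, and $\pi$ the group of deck transformations. Two knots in $M$
are {\em equivalent\/} if an orientation preserving diffeomorphism of $M$ takes
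one to the other. In $S^3$ this is the same as being isotopic.

A {\em crossing change\/} on a knot $K$ is a passage through a curve with one
transverse double point. It can also be described as $\pm1$ surgery on a {\em
crossing circle\/} $C$, the boundary of a disk that meets $K$ in two points of
opposite signs. The change is {\em nugatory\/} if $C$ bounds a disk in
$M\setminus K$. It is {\em cosmetic\/} if it is not nugatory and the new knot is
equivalent to $K$.

X.-S.~Lin conjectured that knots in $S^3$ have no cosmetic crossing changes
\cite[Problem 1.58]{Kirby}. This is known for the unknot \cite{ST}, for
two-bridge knots \cite{Torisu} and for fibered knots \cite{KalFibered}, among
others. Lee \cite{Lee}, extending the work of Lidman and Moore \cite{LM},
recently proved it for all knots whose branched double cover is an L-space. The
same question has been studied for virtual and twisted knots, that is, for knots
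in thickened surfaces up to diffeomorphism and stabilization. There invariants
built from the indices of crossings show that many crossings are not cosmetic,
see Folwaczny and Kauffman \cite{FK} and Mahato and Madeti \cite{MM}. We know of
no earlier example of a cosmetic crossing change on a knot in an irreducible
oriented manifold.

We construct such examples. We also determine the manifolds in which a crossing
change can be cosmetic when neither of the two loops at the double point is
contractible. The case of a contractible loop, which includes Lin's original
conjecture, is not settled here. For the manifolds outside our list we reduce it
to Gordon's cosmetic surgery conjecture.

The obstruction we use counts crossing changes along a homotopy. The monodromy
of such counts around loops in the space of curves was related to essential tori
by Kalfagianni \cite{KalFinite}, Kirk and Livingston \cite{KL}, Chernov
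\cite{Chernov} and Schneiderman \cite{Schneiderman}. In particular it is observed
in \cite{KL,Chernov} that turning a knot along the fibers of a Seifert manifold
with a nonorientable base can have nonzero monodromy. Our treatment of framings
is that of \cite{Chernov}. These works concern closed loops of curves, while we
need paths from a knot to its image under an arbitrary diffeomorphism. It turns
out that the monodromy of such a path can equal one, although that of a closed
loop cannot.

\section{Main results}

\begin{defin}
The double point of a crossing change divides the singular curve into two
loops. The change is {\em essential\/} if neither loop is contractible in $M$.

A {\em block\/} is the oriented total space of a circle bundle over one of three
surfaces: the pair of pants, the M\"obius band with a hole, or the Klein bottle
with a hole. A block embedded in $M$ is {\em nonseparating\/} if its complement
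is connected.

For $n=2,3,4,6$ let $M_n$ be the flat manifold that is the mapping torus of a
rotation of order $n$ of the torus, with either orientation.
\end{defin}

An essential crossing change is never nugatory. Indeed, for a nugatory change an
innermost circle argument gives a sphere that meets $K$ only in the two points of
the crossing disk. This sphere bounds a ball, and the ball contains one of the
loops.

\begin{thm}\label{main}
Some knot in $M$ admits an essential cosmetic crossing change if and only if $M$
contains a nonseparating block or $M=M_3$.
\end{thm}

The two implications are proved in Sections~\ref{examples} and~\ref{converse}.

\begin{cor}
\begin{description}
\item[1] Cosmetic crossing changes exist in every closed oriented Seifert
manifold whose base, orientable or not, has genus at least two. In particular
they exist in $\Sigma_g\times S^1$, $g\ge2$, and in $M_2$.
\item[2] If $M$ contains no nonseparating torus, for example if $M$ is hyperbolic
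or is a rational homology sphere, then no essential crossing change in $M$ is
cosmetic.
\end{description}
\end{cor}

Here the genus of a nonorientable surface is the number of its cross-caps. The
Corollary holds because a surface of genus at least two contains a
nonseparating pair of pants or a Klein bottle with a hole, and because all the
manifolds of Theorem~\ref{main} contain nonseparating tori.

The next Theorem shows that equivalence cannot be replaced by isotopy in
Theorem~\ref{main}.

\begin{thm}\label{isotopy}
For every $M$, two knots that differ by an essential crossing change are not
isotopic.
\end{thm}

We take Gordon's cosmetic surgery conjecture, see \cite[Problem 1.81]{Kirby}, in
the following form.
\begin{quote}
(G) If a compact oriented irreducible $3$-manifold is bounded by an
incompressible torus, then there is no orientation preserving diffeomorphism
between its Dehn fillings along two distinct slopes.
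\end{quote}

\begin{thm}\label{conditional}
Assume {\rm (G)}. If $M\ne M_3$ and $M$ contains no nonseparating block, then no
knot in $M$ admits a cosmetic crossing change.
\end{thm}

Theorems~\ref{isotopy} and~\ref{conditional} are proved in Section~\ref{last}.
Conjecture (G) is used nowhere else.

\section{Some facts used in the proofs}

\begin{emf}\label{homs}{\em The homomorphisms $\nu$ and $\omega$.}
Fix $\gamma\in\pi$ and let $Z(\gamma)$ be its centralizer. A {\em $\gamma$-line\/}
is an immersion $\ell:\R\to\wt M$ with $\ell(x+1)=\gamma\ell(x)$. It projects to
a closed curve in $M$. Since $\wt M$ is $2$-connected, the Smale--Hirsch theorem
shows that the space of $\gamma$-lines is connected. It also shows that its
fundamental group is generated by the {\em kink loop}, which creates a small
kink, changes its crossing and removes it, cf.~\cite{Chernov}.

Let $\ell,\ell'$ be $\gamma$-lines that project to knots, and join them by a
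generic path. Let $\Delta(\ell,\ell')$ be the sum of the signs of the essential
crossing changes along the path. We also {\em transport\/} framings along the
path. The framing is carried continuously, and at each inessential crossing
change it is corrected by the two twists that would preserve the Seifert framing
under the same change in $S^3$. Neither construction depends on the path. Indeed,
the contributions cancel around the stratum of curves with two double points,
and the kink loop takes place in a ball, where it has no essential crossing
change and transports the framing to itself.

Let $G_\gamma\supset Z(\gamma)$ be the group of diffeomorphisms $f$ of $\wt M$
that commute with $\gamma$ and cover an orientation preserving diffeomorphism of
$M$. We always denote the latter by $\varphi$. Let $\ell$ project to a framed
knot $K$. Put $\nu(f)=\Delta(\ell,f\ell)$. Let $\omega(f)$ be the number of twists
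by which the image of the framing under $\varphi$ differs from its transport from
$\ell$ to $f\ell$.

Both $\Delta$ and the transport respect concatenation of paths and the action of
$G_\gamma$. Hence $\nu$ and $\omega$ do not depend on $\ell$ or on the framing,
they are homomorphisms $G_\gamma\to\Z$, and they do not change under an isotopy
of $\varphi$. We call $f$ {\em negligible\/} if $\nu(f)=\omega(f)=0$. Sliding $K$
along itself shows that $\gamma$ is negligible. So to prove that $f$ is
negligible we may isotope $\varphi$, replace $f$ by $f^a\gamma^b$ with $a\ne0$,
and choose $K$ as we like in its homotopy class.

Suppose that a crossing change turns $K$ into $\varphi(K)$. Lifting it, we get a
path from $\ell$ to $f\ell$ for a lift $f\in G_\gamma$ of $\varphi$. If the change
is essential, then $\nu(f)=\pm1$. If in addition $\varphi$ is isotopic to the
identity, then $\nu(g)=\pm1$ for some $g\in Z(\gamma)$.

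Finally, a contractible loop gives a double point of the line itself. So along a
path of injective lines all crossing changes are essential.
\end{emf}

\begin{lem}\label{easy}
If $\gamma=1$, then every $f\in G_\gamma$ is negligible. If $\gamma\ne1$, then
$g\in Z(\gamma)$ is negligible in each of the following cases:
\begin{description}
\item[a] $\langle\gamma\rangle$ has finite index in $\langle\gamma,g\rangle$;
\item[b] $\gamma$ and $g$ lie in the group of an embedded incompressible torus;
\item[c] $\pi$ is infinite, $\gamma$ and $g$ lie in the group of a
$\pi_1$-injective Seifert submanifold, and $\gamma$ is a power of its regular
fiber.
\end{description}
\end{lem}

\begin{proof}
For $\gamma=1$ take a small unknot with the Seifert framing. In case {\bf a} a
power of $g$ is a power of $\gamma$. In case {\bf b} put $K$ in a product
neighborhood of the torus and translate this neighborhood along $g$. In case
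{\bf c} put $K$ in a fibered neighborhood $V$ of a regular fiber. Since $g$
commutes with $\gamma$, it preserves the orientations of the fiber and of the
base. So $V$ can be dragged along $g$ and brought back by the identity map. In
the last two cases we get a framed isotopy that lifts to a path from $\ell$ to
$g\ell$.
\end{proof}

\begin{emf}{\em A sum over double points.}
On a surface $F$, the word {\em twisted\/} refers to coefficients in the flat
real line bundle of orientations. Let $u$ be a closed twisted $1$-form and let
$c$ be a generic immersion of a compact oriented $1$-manifold into $F$. Let $r$
be a primitive of $u$ along $c$, that is, a twisted function on the domain of $c$
with $dr=c^*u$. Put
\[
I(c,r)=\sum_d\varepsilon(d)\,(r_1-r_2).
\]
The sum is over the double points of $c$. Here $r_1,r_2$ are the values of $r$ on
the two branches, and $\varepsilon(d)=\pm1$ is the intersection sign of the first
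branch with the second. A term depends neither on the order of the branches nor
on the local orientation of $F$.
\end{emf}

\begin{lem}\label{sum}
Let $F$ and $c$ be closed.
\begin{description}
\item[a] If $u=d\sigma$, then $I(c,r)$ is the intersection number of the twisted
cycle $(r-\sigma)c$ with the cycle $c$. In particular $I(c,r)=0$ for all $u$ if
$F=S^2$ or $\R P^2$.
\item[b] If $F$ is the torus and $c$ has one component, then $I(c,r)=0$.
\end{description}
\end{lem}

\begin{proof}
{\bf a.} The function $k=r-\sigma$ is locally constant and $r_1-r_2=k_1-k_2$. The
components with $k\ne0$ are two-sided. So $kc$ meets a push-off of $c$ only near
the double points, and each of them contributes $\varepsilon(d)(k_1-k_2)$. On
$S^2$ and $\R P^2$ every closed twisted $1$-form is exact and $H_1(F;\R)=0$.

{\bf b.} The number $r_1-r_2$ is the period of $u$ on a loop of $c$ at $d$. Thus
a kink contributes zero, the corners of a bigon cancel, and $I$ is a homotopy
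invariant. Since $\int_cu=0$, the curve is homotopic into a disk or an annulus on
which $u$ is exact. There all the terms vanish.
\end{proof}

\begin{emf}\label{facts}{\em The structure of $M$.}
We use the following standard consequences of geometrization, see \cite{AFW},
and of the results on diffeomorphisms in
\cite{Waldhausen,Johannson,Scott,BO,GMT,McCullough}.

The manifold $M$ is spherical, hyperbolic, Sol, flat, Nil, or Seifert with a
hyperbolic base, or else it is the union of its JSJ {\em pieces\/} and of
{\em collars\/} $T\times[0,1]$ of its JSJ tori. In the last case a piece is
hyperbolic, or Seifert with a hyperbolic base, or the twisted $I$-bundle over the
Klein bottle. Two twisted $I$-bundles are never adjacent. Fibers on the two sides
of a collar are never parallel, whichever of its two fibrations a twisted
$I$-bundle is given. The group $\pi$ acts without inversions on the tree dual to
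the decomposition of $\wt M$, and the fixed set of every $\gamma\ne1$ is bounded
or empty.

The mapping class group is finite for spherical, hyperbolic and Sol manifolds,
for flat manifolds with holonomy of order greater than two, for hyperbolic pieces
and for the twisted $I$-bundle. A diffeomorphism of a flat manifold or of a
nilmanifold is isotopic to an affine one. Up to isotopy, diffeomorphisms preserve
the JSJ decomposition, the fibration of a Seifert manifold with a hyperbolic
base, and the fibration of a Nil manifold.

For a Seifert manifold $S$ with base orbifold $B$, let $\wh B$ be the closed
surface obtained by forgetting the cone points and capping the boundary with
disks. The orientation of $S$ identifies orientations of the fibers with local
orientations of $B$. So an angle of rotation of the fibers is a twisted function
on the base. We measure angles in full turns.
\end{emf}

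\begin{lem}\label{normal}
Let $S$ be an oriented Seifert manifold that has a hyperbolic base or is a Nil
manifold. Let $c$ be a finite family of essential proper arcs and closed curves
of infinite order in $B$. Let $\varphi$ be an orientation preserving
diffeomorphism of $S$ that acts trivially on $H_1(\partial S)$ and preserves the
homotopy class of each member of $c$. After a homotopy of $c$, and after
replacing $\varphi$ by a map isotopic to a positive power of it, the following
hold.
\begin{description}
\item[a] The family $c$ is generic and avoids the cone points. Over a
neighborhood $B_0$ of $c\cup\partial B$ the map $\varphi$ rotates each fiber by
an angle $s\in\R/\Z$, and $s=0$ near $\partial B$.
\item[b] The form $ds$ extends to a closed twisted $1$-form $u$ on $\wh B$ that
vanishes on the caps.
\end{description}
\end{lem}

\begin{proof}
Make $\varphi$ fiber preserving. If $B$ is hyperbolic, the suborbifold filled by
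$c\cup\partial B$ is invariant up to isotopy, and the stabilizer of a filling
family is finite. So a power of the map of $B$ is isotopic to one that is the
identity on this suborbifold. If $B$ is Euclidean, the same conclusion holds:
either the mapping class group of $B$ is finite, or every curve of infinite order
is a power of a simple one. Perturb $c$ inside the suborbifold and let $B_0$ be a
thin neighborhood of $c\cup\partial B$. The maps of the fibers over $B_0$ can be
deformed to rotations. The angle $s$ has degree zero on each boundary circle, so
it can be made zero near $\partial B$. This proves {\bf a}.

If $S$ is closed, remove the preimage of a small disk in $B_0\setminus c$. Now
the base has boundary, so its second twisted cohomology vanishes. Hence there is
a twisted class $\theta$ of degree one on $S$ whose value on the regular fiber is
one. The class $\varphi^*\theta-\theta$ vanishes on the fiber, so it comes from
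the base. Over $B_0$ it equals $[ds]$. Thus $ds$ extends to a closed form on the
base. It is already defined on the removed disk, and we extend it by zero to the
caps.
\end{proof}

\section{Proof of Theorem~\ref{main}: the examples}\label{examples}
In each case we give an orientation preserving diffeomorphism $\varphi$ and a
homotopy $K_t$ from a knot $K$ to $\varphi(K)$ with exactly one crossing change.
We check that each of its two loops has a nonzero intersection number, integral
or modulo two, with a closed surface. So the change is essential, and therefore
cosmetic.

\begin{emf}{\em The pair of pants.}
Let $P\times\R/\Z\subset M$ be nonseparating, and let
$\partial_1,\partial_2,\partial_3$ be the boundary circles of $P$. Take a simple
arc $a$ from $\partial_1$ to $\partial_2$ and a simple arc $b$ from $\partial_3$
to itself that crosses $a$ once. Since the complement of the block is connected,
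two arcs in it complete $a\times\{1/2\}$ and $b\times\{0\}$ to a knot $K$.

Let $s:P\to[0,1]$ be $0$ near $\partial_3$ and $1$ outside a collar of
$\partial_3$ that misses $a$. Put $\varphi(x,\theta)=(x,\theta+s(x))$ on the block
and extend $\varphi$ by the identity. Obtain $K_t$ from $K$ by replacing
$b\times\{0\}$ with the graph of $ts$ over $b$. Then $K_1=\varphi(K)$, and the
only crossing change occurs over $a\cap b$ at $t=1/2$. Each of its loops meets
the torus over $\partial_3$ once.
\end{emf}

\begin{emf}{\em The nonorientable blocks.}
The Klein bottle with a hole is a regular neighborhood of a figure eight curve
$c$ with two one-sided loops. The M\"obius band with a hole is a regular
neighborhood of a figure eight curve with a one-sided and a two-sided loop. In
the second case cut the two-sided loop and lead its ends to the two boundary
circles. This gives an arc $c$ with one double point. In both cases lift $c$ to
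an embedded curve in the block, and in the second case close it up by an arc in
the complement. Call the knot $K$.

The fibers can be oriented continuously along $c$, and the two branches at the
double point get opposite orientations. Away from collars of the boundary let
$\varphi$ rotate every fiber by a half turn, which does not require an
orientation. In each collar let the angle decrease from $1/2$ to $0$. If $c$
meets the collar, it does so in one segment, and we use the orientation of the
fibers chosen along this segment. Extend $\varphi$ by the identity.

Along $c$ the angle is now a function $r$ with values in $[0,1/2]$. Obtain $K_t$
by turning each point of $K$ over $c$ through $tr$ in the chosen direction. Then
$K_1=\varphi(K)$. The two branches over the double point make half turns in
opposite directions, so they meet exactly once. A loop over a one-sided simple
curve meets the Klein bottle over that curve an odd number of times. In the
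second case the remaining loop meets a boundary torus of the block once.
\end{emf}

\begin{emf}\label{tricosm}{\em The manifold $M_3$.}
Let $\zeta=e^{2\pi i/3}$. Then $M_3$ is the quotient of $\C\times\R$ by the group
generated by the translations in $\Z[\zeta]\times\Z$ and by
$g(z,x)=(\zeta z,x+1/3)$. Put $b=(1-\zeta)^{-1}=1/2+i/(2\sqrt3)$, so that
$b\Z[\zeta]=\Z+\Z b$. Translation by $(b,0)$ conjugates $g$ to its composition
with translation by $(1,0)$. Hence it covers a diffeomorphism $\varphi$.

Let $K_t$, $0\le t\le1$, be the projection of the line
\[
\ell_t(x)=(p_t+x,\,x),\qquad p_t=(t-1/2)b-\zeta b/3 .
\]
Then $K_1=\varphi(K_0)$. The double points of $K_t$ correspond to the points
$x\in\R/\Z$ such that $\ell_t(x)\equiv g\ell_t(x-1/3)$ modulo translations. This
condition reads $(1-\zeta)(p_t+x)+\zeta/3\in\Z[\zeta]$, that is,
\[
(t-1/2)b+x\in\Z+\Z b .
\]
Its only solution is $t=1/2$, $x=0$. The tangent vectors $(1,1)$, $(\zeta,1)$ and
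the relative velocity $(1,0)$ are independent, so this is a crossing change. Its
loops meet the fiber of $M_3\to S^1$ with intersection numbers $1$ and $2$.\qed
\end{emf}

\begin{rem}
The knot of~\ref{tricosm} lifts to three closed geodesics with independent
directions in the $3$-torus. Their complement is hyperbolic \cite{Hui}, so the
knot is hyperbolic. All the knots above are nonzero in $H_1(M;\Z/2)$. They
therefore have no branched double cover, and the Montesinos trick used in
\cite{LM,Lee} does not apply to them.
\end{rem}

\section{Proof of Theorem~\ref{main}: the converse}\label{converse}
By~\ref{homs} it suffices to prove the following Proposition.

\begin{prop}\label{technical}
Suppose that $M\neq M_3$ and that $M$ contains no nonseparating block. Then
$\omega(f)=0$ and $\nu(f)$ is even for all $\gamma\in\pi$ and $f\in G_\gamma$.
Moreover $\nu(f)=0$ unless $M$ is $M_4$ or $M_6$.
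\end{prop}

By Lemma~\ref{easy} we may assume that $\gamma\ne1$.

\begin{emf}\label{rigid}{\em Spherical, hyperbolic and Sol manifolds.}
The mapping class group is finite, so we may assume that $f\in Z(\gamma)$. The
group $\langle\gamma\rangle$ has finite index in $Z(\gamma)$, except when $M$ is
Sol and $\gamma$ lies in the normal subgroup $\Z^2$ carried by an embedded torus.
In that case $\Z^2$ has finite index in $Z(\gamma)$. Thus $f$ is negligible by
Lemma~\ref{easy}.
\end{emf}

\begin{emf}\label{nil}{\em Circle bundles over the torus.}
Here $M=\pi\backslash G$, where $G$ is $\R^3$ or the Heisenberg group. We may
assume that $f$ is affine. Right translations of $M$ are isotopic to the identity,
so we may even assume that $f$ is an automorphism of $G$. It fixes $\gamma$, and
hence it fixes pointwise the one-parameter subgroup $H$ through $\gamma$. This
subgroup projects to an embedded circle. Since $f$ commutes with left
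translations by $H$, it acts on the normal bundle of the circle by a constant
matrix of positive determinant. After an isotopy $f$ is the identity near $H$.
Taking $K$ near the circle, we see that $f$ is negligible.
\end{emf}

\begin{emf}\label{flat}{\em The other flat manifolds.}
These are $M_2,M_3,M_4,M_6$ and the Hantzsche--Wendt manifold. We first compute
$\nu$ and $\omega$ on $Z(\gamma)$ for all five. Let $\Lambda\subset\pi$ be the
lattice of translations, normalized to have covolume one, and let $\Phi$ be the
holonomy group. If $\gamma\notin\Lambda$, then $Z(\gamma)$ preserves the axis of
the screw motion $\gamma$, and Lemma~\ref{easy}.a applies.

Let $\gamma=v$ and $w$ lie in $\Lambda$, and use the path $\ell+tw$. Its lines are
injective, so $\omega(w)=0$ and all its crossing changes are essential. In
$(\R^3/\Lambda)\times S^1$ the lifts of the moving knot sweep out tori in the
classes $(Rv,0)\wedge(Rw,1)$, $R\in\Phi$. Each crossing change gives two
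intersections of the torus for $R=1$ with the others, one for each branch. So, up
to a sign fixed by conventions,
\begin{equation}\label{flatformula}
\nu(w)=\frac12\sum_{R\in\Phi}\det(w-Rw,v,Rv)=\det\Bigl(w,v,\sum_{R\in\Phi}Rv\Bigr).
\end{equation}
For the Hantzsche--Wendt manifold $\sum R=0$. For $M_n$ the lattice is the direct
sum of its intersections with the rotation axis and with the orthogonal plane.
Write $v=v'+v''$ accordingly. Then $\sum Rv=nv'$. So $\nu(\Lambda)\subset n\Z$, and
$\nu(\Lambda)=0$ if $v'=0$ or $v''=0$.

The manifold $M_2$ is a circle bundle over the Klein bottle, so the hypothesis
excludes it together with $M_3$. The other three have finite mapping class
groups. Hence $\omega=0$ on $G_\gamma$, and also $\nu=0$, unless $M=M_n$ with
$n\in\{4,6\}$ and $\gamma=v$ with $v',v''\ne0$. In this case make $f$ affine. Its
linear part preserves $\Lambda$ and normalizes $\Phi$, so it is a rotation
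preserving the axis. It fixes $v'$ and $v''$, so it is trivial. Thus $f$ is a
translation by a vector $w$ with $(1-R)w\in\Lambda$ for a generator $R$ of $\Phi$.
Translations along the axis are isotopies of $M$, so we may take $w$ orthogonal
to it. For $n=4$ we get $2w\in\Lambda$ and $\nu(f)\in2\Z$. For $n=6$ we get
$w\in\Lambda$ and $\nu(f)\in6\Z$.
\end{emf}

{\em From now on $M$ is none of the manifolds treated above.} If $M$ is Seifert,
we regard it as its own only piece. We show that every $f$ is negligible.

\begin{lem}\label{pieces}
Every Seifert piece $S$ satisfies one of the following conditions:
\begin{description}
\item[i] all tori of $\partial S$ separate $M$, and $\wh B$ is $S^2$, $\R P^2$ or
the torus;
\item[ii] $\wh B=S^2$, two tori $T_1,T_2\subset\partial S$ bound one component of
$M\setminus S$, and the other tori of $\partial S$ separate $M$.
\end{description}
\end{lem}

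\begin{proof}
Let $e$ be the number of tori of $\partial S$ minus the number of components of
$M\setminus S$, and let $k$ be the genus of $\wh B$. The claim is that $k+e\le1$.
Suppose that $k+e\ge2$.

If $B$ is orientable, there are two disjoint simple closed curves in $B$, each
nonseparating or boundary parallel, whose vertical tori together do not separate
$M$. Join them by an arc. A regular neighborhood of the union is a pair of pants,
and the block over it is nonseparating, since one can go from one side of the arc
to the other along either curve. If $B$ is nonorientable and $k\ge2$, then $B$
contains a Klein bottle with a hole. If $B$ is nonorientable and $e\ge1$, join a
one-sided curve to a curve parallel to a boundary circle whose torus does not
separate $M$. This gives a M\"obius band with a hole whose block is
nonseparating. All these subsurfaces can be chosen to avoid the cone points, and
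we have a contradiction.
\end{proof}

By~\ref{facts}, after passing to a power and an isotopy we may assume that
$\varphi$ preserves every piece and every boundary torus, and that it is the
identity on the hyperbolic pieces and on the twisted $I$-bundles. We may also
assume that it acts trivially on the homology of each torus, because a torus
between two other pieces carries two invariant fiber slopes. The map $f$ acts on
the dual tree and commutes with $\gamma$.

\begin{emf}\label{elliptic}{\em The case where $\gamma$ fixes a vertex.}
The fixed subtree is bounded and invariant under $f$, so $f^2$ fixes one of its
vertices. Thus we may assume that $\gamma$ and $f$ preserve a lift $\wt S$ of a
piece $S$, and we take $\ell$ in $\wt S$. If $S$ is hyperbolic or is a twisted
$I$-bundle, then $f$ agrees on $\wt S$ with some $g\in\pi_1(S)\cap Z(\gamma)$, and
case {\bf a} or {\bf b} of Lemma~\ref{easy} applies to $g^2$. Otherwise let
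$\bar\gamma$ be the image of $\gamma$ in the orbifold group of $B$.

{\em Let $\bar\gamma$ have finite order.} Put $K$ in a fibered neighborhood $V$ of
a fiber. After a power and an isotopy $\varphi$ preserves $V$, its meridian and
its regular fiber, so we may assume that it is the identity on $V$. Then $f$
agrees near $\ell$ with some $g\in\pi_1(S)\cap Z(\gamma)$. If $\bar\gamma=1$, apply
Lemma~\ref{easy}.c. If $\bar\gamma\ne1$, the centralizer of $\gamma$ in $\pi_1(S)$
is generated by an exceptional fiber, and we apply Lemma~\ref{easy}.a.

{\em Let $\bar\gamma$ have infinite order.} Apply Lemma~\ref{normal} to a curve $c$
in its class, and take $K$ over $c$. Near the projection of $\ell$, the map that
$f$ induces on the universal cover of $B$ agrees with a deck transformation
$\delta$ commuting with $\bar\gamma$. We claim that, after our usual changes of
$f$, a power of $\delta$ is a power of $\bar\gamma$. This is clear if $B$ is
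hyperbolic. If $M$ is Nil, then $\wh B$ is $S^2$ or $\R P^2$ by~\ref{nil} and
Lemma~\ref{pieces}. So $u$ is exact, and after a power and an isotopy $s=0$. Now
$f$ agrees near $\ell$ with an element of $Z(\gamma)$. Since the Euler number is
nonzero, commuting elements cannot project to independent translations, and the
claim follows.

Replacing $f$ by $f^a\gamma^b$, we get $\delta=1$. Then near $\ell$ the map $f$
translates the fibers of $\wt S$ by a real function $r$, which gives a primitive
of $u$ along $c$. Translation by $tr$ is a $\gamma$-equivariant isotopy of a
neighborhood of $\ell$ from the inclusion to $f$. Hence $\omega(f)=0$, and all the
crossing changes of this path are essential. Over a double point of $c$ one
branch makes $r_1-r_2$ full turns relative to the other. So, with a suitable sign
convention,
\begin{equation}\label{vertical}
\nu(f)=I(c,r).
\end{equation}
This is zero by Lemmas~\ref{sum} and~\ref{pieces}.
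\end{emf}

\begin{emf}{\em The case where $\gamma$ has an axis.}
The map $f$ translates the axis, so we may assume that it fixes the axis
pointwise. Choose $\ell$ so that it passes once through each lifted piece along
the axis. In each of them it joins two distinct boundary planes, and $f$
preserves both. For a Seifert piece $S$ with a hyperbolic base, let $c_S$ be the
projection of $K\cap S$. The homotopy classes of its arcs are preserved by
$\varphi$, so we may apply Lemma~\ref{normal} in all such pieces. Now $\varphi$ is
the identity on the boundary of each collar. So on $T\times[0,1]$ we may take it
to be the Dehn twist by a vector $v_T\in\pi_1(T)=\Z^2$.

At a passage of $\ell$ through a lift of this collar, $f$ acts on the two boundary
planes by elements $a^-,a^+\in\pi_1(T)$, and $a^+-a^-=v_T$. We determine these
elements from the adjacent pieces.

On a lifted hyperbolic piece $f$ is a deck transformation preserving two boundary
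planes. It is trivial, so $a^\pm=0$.

In a piece with a hyperbolic base, near $\ell$ the map $f$ covers a deck
transformation of the base that preserves two boundary lines. This transformation
is trivial. So $f$ translates the fibers by a primitive $r$ of $u$ along $c_S$,
and $a^\pm$ is the regular fiber times the value of $r$ at the end of the arc.

A twisted $I$-bundle has group $\langle x,y\mid xyx^{-1}=y^{-1}\rangle$, and its
two fibers are $x^2$ and $y$. On its lift $f$ is a deck transformation
$x^{2i}y^j$. The elements of $\pi_1(T)$ at the entrance and at the exit are
$x^{2i}y^{j}$ and $x^{2i}y^{-j}$. Both passages have the same $v_T$. Hence $y^{2j}$
is trivial or is a power of the fiber of the adjacent piece. This fiber is not
parallel to $y$, so $j=0$. Thus $a^\pm$ is a multiple of $x^2$, the orbit of a
circle action on the piece.

In all cases $a^-$ and $a^+$ lie in subgroups of $\pi_1(T)$ that depend only on
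$T$ and intersect trivially. Since $a^+-a^-=v_T$, {\em the elements $a^\pm$ are
the same for all passages of $K$ through the collar.} In particular $r$ has the
same value at all ends of $c_S$ on a given boundary circle.

Move $\ell$ as follows. It is at rest in the hyperbolic pieces. In the pieces
with a hyperbolic base it is translated along the fibers by $tr$. In a twisted
$I$-bundle it is moved through $ta^\pm$ by the circle action. In a collar the
level tori are translated by vectors interpolating between $ta^-$ and $ta^+$.
This is a $\gamma$-equivariant isotopy of a neighborhood of $\ell$ from the
inclusion to $f$. So $\omega(f)=0$ and all crossing changes are essential. In a
collar or a twisted $I$-bundle all arcs of $K$ move by one ambient isotopy and do
not meet. As in~\eqref{vertical} we get
\[
\nu(f)=\sum_S I(c_S,r).
\]

It remains to show that each term is zero. If we join ends of $c_S$ by arcs in
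the caps of $\wh B$, then $r$ extends by constants, and the new double points
contribute nothing to $I$.

In case {\bf i} of Lemma~\ref{pieces} the knot always returns to $S$ through the
torus by which it left. Joining consecutive arcs gives a single closed curve in
$\wh B$, and Lemma~\ref{sum} applies.

In case {\bf ii} the knot has intersection number zero with the tori other than
$T_1$ and $T_2$. If $K\cdot T_1=0$, then also $K\cdot T_2=0$. So $c_S$ closes up to
an oriented family of curves in $S^2$, and Lemma~\ref{sum}.a applies. Let
$K\cdot T_1\ne0$. Write $u=d\sigma$. The function $r-\sigma$ is constant on each
arc, and it has the same value on arcs that end on the same boundary circle.
Consider the arcs on which it has the same value as at $T_1$. They have as many
initial as terminal points, and they include all the arcs meeting any circle that
they meet. Since $K\cdot T_1\ne0$, they must meet the circle of $T_2$. So
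$r-\sigma$ has equal values at $T_1$ and $T_2$. Therefore it has equal values on
consecutive arcs of $K\cap S$, and hence on all of them. Every term of $I(c_S,r)$
is then zero.

This proves Proposition~\ref{technical} and Theorem~\ref{main}.\qed
\end{emf}

\section{Proofs of Theorems~\ref{isotopy} and~\ref{conditional}}\label{last}

\begin{emf}{\em Proof of Theorem~\ref{isotopy}.}
Now $M$ is arbitrary. By~\ref{homs} we must show that $\nu(Z(\gamma))\ne\Z$, and
we may assume that $\gamma\ne1$. For the manifolds of~\ref{rigid} and~\ref{nil} we
have $\nu=0$. For those of~\ref{flat}, $\nu$ vanishes on $Z(\gamma)$ unless
$M=M_n$ and $\gamma=v$ with $v',v''\ne0$. Then $Z(\gamma)=\Lambda$, and
$\nu(\Lambda)\subset n\Z$ by~\eqref{flatformula}.

Consider the remaining manifolds. If $\gamma$ has an axis, then $Z(\gamma)$ acts
on it freely by translations, so it is cyclic and $\nu$ vanishes on it. Otherwise
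$Z(\gamma)$ preserves a bounded subtree, so it lies in the group of a piece $S$.
As in~\ref{elliptic}, Lemma~\ref{easy} leaves only the case where $S$ has a
hyperbolic base or is Nil, and $\bar\gamma$ has infinite order. The image of
$Z(\gamma)$ in the orbifold group of $B$ is then virtually cyclic and torsion free,
hence cyclic.

Let $h$ be the regular fiber. If $h\notin Z(\gamma)$, then $Z(\gamma)$ is cyclic.
If $h\in Z(\gamma)$, then $\langle\gamma,h\rangle$ has finite index in
$Z(\gamma)$. If moreover an element of $Z(\gamma)$ inverts $h$, then $\nu(h)=0$.
In these cases $\nu$ vanishes on $Z(\gamma)$. We are left with
$Z(\gamma)=\langle\gamma_0,h\rangle\cong\Z^2$ and $\gamma=\gamma_0^mh^n$, $m\ne0$.
Let $c$ and $c_0$ be curves in $B$ under $\gamma$ and $\gamma_0$, with the fibers
oriented along them. Formula~\eqref{vertical} with $u=0$ and Lemma~\ref{sum}.a
give
\[
\nu(h)=I(c,1)=m^2I(c_0,1).
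\]
Each term of $I(c_0,1)$ is $0$ or $\pm2$. From $\nu(\gamma)=0$ we get
$\nu(\gamma_0)=-mnI(c_0,1)$. So $\nu$ is even on $Z(\gamma)$.\qed
\end{emf}

\begin{emf}{\em Proof of Theorem~\ref{conditional}.}
Suppose that a cosmetic crossing change with crossing circle $C$ turns $K$ into
$\varphi(K)$. By Theorem~\ref{main} it is inessential. Surgery on a crossing
circle in $S^3$ preserves the Seifert framing, so surgery on $C$ acts on the
framings of $K$ by the transport of~\ref{homs}. Since $\omega=0$ by
Proposition~\ref{technical}, $\varphi$ acts on them in the same way. Let $E$ be
the exterior of $K\cup C$, and let $X_n$, $n\in\Z$, be its fillings along the
framings of $K$. It follows that for every $n$ the fillings of $X_n$ along the
meridian and along the surgery slope of $C$ are related by an orientation
preserving diffeomorphism.

Assume first that $E$ is irreducible. Two reducing slopes have distance at most
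one \cite{GL}, so almost all $X_n$ are irreducible. By (G), the torus around $C$
compresses in almost all $X_n$. When a boundary torus compresses after infinitely
many fillings of another one, either $E=T^2\times[0,1]$, or an essential annulus
joins the two tori and its slope has distance at most one from the slopes of all
these fillings, see \cite{Wu} and \cite[Theorem 2.4.3]{CGLS}. Only the meridian has
distance at most one from infinitely many framings. So in both cases an annulus
in $E$ joins a meridian of $K$ to an essential curve on the torus around $C$. This
curve bounds a disk in the exterior of $C$ that meets $K$ once, so it is the
longitude of $C$. This disk and the crossing disk form a singular sphere whose
intersection number with $K$ is $\pm1$. This contradicts $\pi_2(M)=0$.

If $E$ is reducible, a reducing sphere bounds a ball in $M$. If the ball contains
just one of $K$ and $C$, then the unknot $C$ bounds a disk that misses $K$, and
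the change is nugatory. So the ball contains both, and $E=M\#E_0$, where $E_0$ is
the exterior of a nonsplit link in $S^3$. By uniqueness of the prime decomposition
we can cancel $M$ from the fillings and apply the previous paragraph to
$E_0$.\qed
\end{emf}

\end{document}
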